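# Marked occurrences and the Kitaev–Zhang theorems on mesh patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kitaev and Zhang's theorem that the mesh patterns Nr. 48 and Nr. 49 are equidistributed. The same argument covers Nr. 50 and gives the common distribution in closed form. Their theorem on strong fixed points reduces to a geometric series. We also derive all the other distributions proved in their paper. No result from the literature is assumed.

## 1. Statements and previous work

Let $a<b$ be entries of a permutation $\pi$, with $a$ to the left of $b$. Every other entry lies in one of nine *cells* $ij$:

- the column $i$ is $0,1,2$ according as the entry is left of $a$, between $a$ and $b$, or right of $b$;
- the row $j$ is $0,1,2$ according as its value is below $a$, between $a$ and $b$, or above $b$.

A *mesh pattern* $p$ on $12$ [1] declares each cell *free* or *shaded*. The pair $(a,b)$ is an *occurrence* of $p$ if all other entries lie in free cells. Let $p(\pi)$ be the number of occurrences, and put

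$$F=\sum_{n\ge0}n!\,x^n,\qquad G=\sum_{\pi}x^{|\pi|}q^{p(\pi)},\qquad t=q-1 .$$

Patterns are *equidistributed* if they have the same $G$. We number patterns as in [5, 6]. In the following diagrams `#` is shaded and letters name the free cells. Cell $00$ is at the bottom left.

```
   Nr. 48       Nr. 49       Nr. 50

   H # #        X # Y        H # #
   # Z #        # # Z        # # Z
   # Y X        # H #        # X Y
```

The paper of Kitaev and Zhang [6] contains a catalogue of distributions and two results singled out in its abstract. These are the equidistribution of Nr. 48 and Nr. 49 (Theorem 5.1 there) and the distribution of strong fixed points (Theorem 1.1 there). We prove the first in a stronger form.

**Theorem A.** *The patterns Nr. 48, 49 and 50 are equidistributed. For each of them,*

$$G=\frac{F}{1+(1-q)\,C},\qquad\text{where}\quad C=\sum_{n\ge2}(n-1)!\Bigl(1+\frac12+\dots+\frac1{n-1}\Bigr)x^n .$$

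A *strong fixed point* is an entry with only smaller entries to its left and only larger entries to its right. A *reverse strong fixed point* is defined with left and right exchanged.

**Theorem B** ([6, Theorem 1.1]). *The generating function of permutations by length and number of strong fixed points, or of reverse strong fixed points, is*

$$S=\frac{F}{1+(1-q)xF}.$$

*In particular, permutations with none are counted by $A=F/(1+xF)$.*

Both theorems are proved in Section 2. Section 4 proves the rest of the catalogue and is not needed for them.

### Previous work

Hilmarsson et al. [5] conjectured that Nr. 48, 49 and 50 have equally many avoiders of each length. The argument in [6] for Nr. 48 and 49 has four parts:

1. a block description of the permutations with exactly $k$ occurrences;
2. a lexicographic matching between the two sets of avoiders;
3. a blockwise map built from that matching;
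4. an induction showing that the matching exists.

Han and Zeng [4] joined Nr. 50 to the class by constructing an involution. The 2026 classification of Su, Kitaev and Zhang [7], in which these patterns form Class 47, cites [4] and [6] for the equidistribution. It also enumerates the avoiders, so I claim no priority for the case $q=0$ of Theorem A. The classification was completed by Fang et al. [2] and by Zhang and Zhao [8].

Counting objects with marked occurrences is a classical device, and underlies the cluster method of Goulden and Jackson [3]. Zhang and Zhao [8] used it for a different pair of mesh patterns, Nr. 57 and 58. Splitting a permutation at an extreme occurrence is the basic method of [6].

### What is new

We split at an extreme *marked* occurrence, after which the pieces are unconstrained. This removes all four parts listed above, as well as the separate involution for Nr. 50. The proof also avoids an error in the argument of [6], described in Section 3. I have not found the formula of Theorem A for general $q$ in the literature. Theorem B and the results of Section 4 are known, and only their treatment is at issue.

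## 2. The proofs

A *marked permutation* is a permutation together with a subset of its occurrences, called *marks*. Since $q^m=(1+t)^m$, the series $G$ counts marked permutations with weight $x$ per entry and $t$ per mark.

### Proof of Theorem A

**Step 1: the three patterns have the same frames.** A permutation with one chosen occurrence $(a,b)$ amounts to a set of points in the free cells. The data are the cell of each point, the left-to-right order within each column, and the bottom-to-top order within each row.

In all three diagrams, $X$ and $Y$ share a row, $Y$ and $Z$ share a column, and no other two free cells share a row or column. So the content of $H$, which we call the *hole*, is an arbitrary permutation, independent of everything else, which we call the *frame*. Moreover, frames are described by the same data for all three patterns. Let $C$ count frames by size, including $a$ and $b$.

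**Step 2: occurrences are nested.** First, $a$ determines $b$. For Nr. 48 and 50, $b$ is the largest entry to the right of $a$. For Nr. 49, it is the first larger entry to the right of $a$.

Now let $(a,b)$ and $(a',b')$ be distinct occurrences, with $a$ to the left of $a'$. The only free cell in the left column is the top one, so

$$a'<b'<a<b.$$

For Nr. 48 and 50, the only free cell in the top row is $H$, so $(a,b)$ lies in the hole of $(a',b')$. For Nr. 49, the only free cell in the bottom row is $H$, so $(a',b')$ lies in the hole of $(a,b)$. Hence every nonempty set of occurrences has a unique *outermost* member, whose hole contains all the others.

A pair inside a hole is an occurrence in the whole permutation if and only if it is an occurrence in the hole. Indeed, as seen from that pair, every entry outside the hole lies in a free cell: $20$ for Nr. 48 and 50, and $02$ or $22$ for Nr. 49.

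**Step 3: count.** A marked permutation either has no marks, or consists of the frame of its outermost mark with an arbitrary marked permutation in the hole. Therefore

$$G=F+t\,C\,G. \tag{1}$$

So $G=F/(1-tC)$ for all three patterns, which proves the equidistribution.

To evaluate $C$, use Nr. 50. A frame of size $n\ge2$ is a permutation in which $n$ stands at some position $j+1\ge2$ and the first entry is the largest of the first $j$. There are $(n-1)!/j$ of these for each $j=1,\dots,n-1$. ∎

For $n=2,3,4,5$ the distributions are $1+q$, $\ 2+4q$, $\ 9+14q+q^2$ and $54+59q+7q^2$.

### Proof of Theorem B

Write $\alpha\oplus\beta$ for $\alpha$ followed by a copy of $\beta$ shifted above it. A permutation with $k$ marked strong fixed points is uniquely of the form $\sigma_0\oplus1\oplus\sigma_1\oplus\dots\oplus1\oplus\sigma_k$, where the displayed $1$'s are the marks and the $\sigma_i$ are arbitrary, possibly empty, permutations. Hence

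$$S=\sum_{k\ge0}(tx)^kF^{k+1}=\frac{F}{1-txF}.$$

Reversal gives the reverse statistic, and $q=0$ gives $A$. ∎

## 3. An error in the original argument

This section refers to the arXiv text of [6]. The proof of Theorem 5.1 there asserts that, when all occurrences are displayed, certain blocks $X_2$ must avoid the pattern. This fails because such a block interleaves with its neighbour. For example, $41523$ has exactly one occurrence of Nr. 48, namely $(4,5)$. Its block $X_2$ is $23$, which on its own contains the pattern.

The map $g$ defined there also fails to preserve the number of occurrences. It sends $3142$ to $3124$. The former has one occurrence of Nr. 48, namely $(3,4)$. The latter has two occurrences of Nr. 49, namely $(1,2)$ and $(3,4)$.

Marking avoids this difficulty, because we never need to know which unmarked occurrences a frame creates. Our proof is enumerative and does not supply an explicit replacement for $g$.

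## 4. The remaining distributions

### 4.1 Generating functions

**Theorem C** ([6, Section 3]). *With $S$ and $A$ as in Theorem B, the following formulas hold. The avoidance series are obtained by setting $q=0$.*

| Nr. | Free cells | $G$ |
|---|---|---|
| 34 | 02, 20 | $F/(1-tx^2F)$ |
| 28 | 02, 11, 20 | $F/(1-tx^2F^2)$ |
| 55 | 02, 10, 22 | $F/(1-tx(F-1))$ |
| 56 | 02, 10, 20 | same as Nr. 55 |
| 63 | 02, 10, 11, 22 | $1+(F-1)/(1-t(F-1))$ |
| 64 | 00, 10, 21, 22 | same as Nr. 63 |
| 65 | 02, 12, 20, 21 | same as Nr. 63 |
| 17 | 11, 22 | $(1-x)F+xS$ |
| 27 | 00, 12, 21 | $F+tx^2F^3/(1-txF)$ |
| 30 | 00, 22 | $(1-tx)F/(1-tx-tx^2F)$ |
| 33 | 00, 11, 22 | $\sum_{k\ge0}q^{\binom k2}x^kA^{k+1}$ |
| 16 | 00, 11, 12, 21, 22 | $\sum_{k\ge0}q^{\binom k2}x^k\prod_{j=0}^kA(q^jx)$ |

*Proof.*

**Nr. 28, 34, 55, 56.** Nr. 28, 34 and 56 arise from Nr. 48 by shading one or both of $Y,Z$. Nr. 55 arises from Nr. 49 by shading $Z$. Steps 2 and 3 do not use that these cells are free, so (1) holds with the new frame series in place of $C$.

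That series is $x^2F$ for Nr. 34 and $x^2F^2$ for Nr. 28. Two cells in one row can be filled with $m$ points in $(m+1)!$ ways, so it is $x(F-1)$ for Nr. 55 and 56.

**Nr. 63, 64, 65.** In each case we split a permutation with a chosen occurrence $(a,b)$ into an arbitrary pair $(\alpha,\beta)$ of nonempty permutations. The occurrences ending left of $b$ become those of $\alpha$, and the occurrences ending right of $b$ become those of $\beta$. In each case $b$ determines $a$. Splitting at the mark with leftmost $b$ then gives

$$G-1=(F-1)+t(F-1)(G-1),$$

which is the stated formula. The three splittings are as follows.

- For Nr. 64, an occurrence is a cut $\pi=\alpha\oplus\beta$ into nonempty parts, with $a=\max\alpha$ and $b$ the first entry of $\beta$. The other cuts are those of $\alpha$ and those of $\beta$.

- For Nr. 63, the condition is that the entries smaller than $b$ form a nonempty contiguous block $\alpha$ immediately before $b$; its first entry is $a$. Let $\beta$ be what remains after deleting $\alpha$. We recover $\pi$ by inserting $\alpha$ just before the minimum of $\beta$. This insertion does not change the condition for any entry other than $b$.

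- For Nr. 65, the condition is that $b$ has exactly one smaller entry $a$ to its left and no larger entry to its right. Let $\alpha$ consist of the entries left of $b$, and $\beta$ of the entries below $b$. They share only $a$, which is least in $\alpha$ and first in $\beta$. The rest of $\alpha$ lies above $b$ and the rest of $\beta$ lies right of $b$, so every pair $(\alpha,\beta)$ arises exactly once. For an entry of $\alpha$ other than $a$, everything outside $\alpha$ lies to its lower right and does not affect the condition. The same holds for $\beta$, with upper left in place of lower right. The entry $a$ ends no occurrence in $\pi$, $\alpha$ or $\beta$.

**Nr. 17.** Occurrences exist only if $\pi=1\oplus\sigma$, and then they correspond to the strong fixed points of $\sigma$.

**Nr. 27.** An occurrence is a decomposition $\pi=\alpha\oplus1\oplus\beta$ with middle entry $a$, together with a reverse strong fixed point $b$ of $\beta$.

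All occurrences have the same $a$. Suppose instead that $(a',b')$ is an occurrence with $a'$ in $\beta$. The entry $a'$ belongs to no inversion, while $b$ forms an inversion with every other entry of $\beta$. So $a'=b$, and then $(a',b')$ is an inversion, a contradiction. Thus $G=F+xF(S-F)$, as stated.

**Nr. 30.** An occurrence is a pair of adjacent strong fixed points. The marks join into maximal chains, and a chain has generating function $K=tx^2/(1-tx)$. The proof of Theorem B, with chains in place of marked points, gives $G=F/(1-KF)$.

**Nr. 33, 16.** Here $a$ is a strong fixed point. The entry $b$ is any later strong fixed point for Nr. 33, and any later entry for Nr. 16. Cut $\pi$ at all its $k$ strong fixed points, leaving blocks $\sigma_0,\dots,\sigma_k$, each counted by $A$. The numbers of occurrences are $\binom k2$ and $\binom k2+\sum_j j|\sigma_j|$ respectively. ∎

### 4.2 Recurrences

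Let $T_n=[x^n]G$, and let a prime denote $d/dq=d/dt$.

**Theorem D** ([6, Section 4]). *For each pattern below, $T_1=1$ and $T_2=1+q$. For $n\ge3$:*

| Nr. | Free cells | $T_n$ |
|---|---|---|
| 8 | 02, 12, 20, 21, 22 | $(n+t)T_{n-1}$ |
| 9 | 00, 02, 10, 20, 22 | same as Nr. 8 |
| 14 | 00, 02, 20, 22 | $(n+t)T_{n-1}-tT'_{n-1}$ |
| 15 | 00, 20, 21, 22 | same as Nr. 14 |
| 36 | 02, 20, 22 | $nT_{n-1}-tT'_{n-1}+tT_{n-2}$ |
| 45 | 00, 20, 22 | $(n+t)T_{n-1}-tT'_{n-1}-(n-2)tT_{n-2}+t^2T'_{n-2}$ |

*Proof.* The initial values are immediate. Let $m(n,k)=[t^k]T_n$ be the number of marked permutations of length $n$ with $k$ marks. For $k\ge n$, the coefficient of $t^k$ vanishes on both sides of each recurrence, so assume $k<n$.

**Nr. 8, 9.** For Nr. 8, build $\pi$ by inserting the values in increasing order. A value $b$ ends an occurrence exactly when it is inserted in the second place. For Nr. 9, insert the values in decreasing order. A value $a$ starts an occurrence exactly when it is inserted just before $a+1$. Both give $T_n=\prod_{i=1}^{n-1}(q+i)$.

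**Nr. 14, 15.** An occurrence of Nr. 14 is a *succession*: an entry $a$ immediately followed by $a+1$. An occurrence of Nr. 15 is a left-to-right maximum $a$ immediately followed by a larger entry.

Choose the $k$ first entries of the marks from $\{1,\dots,n-1\}$, and order the other $n-k$ values arbitrarily. Insert the chosen values in decreasing order. The place of each $a$ is forced: just before $a+1$ for Nr. 14, and just before the first larger entry for Nr. 15. Such an insertion does not affect occurrences starting at larger values. Hence

$$m(n,k)=\binom{n-1}{k}(n-k)!.$$

Pascal's rule gives $m(n,k)=(n-k)\,m(n-1,k)+m(n-1,k-1)$, which is the stated recurrence.

**Nr. 36, 45.** The occurrences are the successions starting at a left-to-right minimum (Nr. 36) or at a left-to-right maximum (Nr. 45). Contract each maximal chain of marks to one entry. The result is an arbitrary permutation of length $r=n-k$. For Nr. 36, each of its left-to-right minima carries zero or one mark. For Nr. 45, each of its left-to-right maxima carries any number of marks.

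When values are inserted in increasing order, the left-to-right minima are those inserted in the first place. So their distribution, and by symmetry that of the maxima, is $\prod_{i=1}^r(u+i-1)$. Therefore

$$m(n,k)=[z^k]P_{n-k},\qquad P_r=\prod_{i=1}^r(u+i-1),$$

where $u=1+z$ for Nr. 36 and $u=1/(1-z)$ for Nr. 45. In the two cases,

$$P_r=(r+z)P_{r-1},\qquad (1-z)P_r=\bigl(r-(r-1)z\bigr)P_{r-1}.$$

Taking the coefficient of $z^k$ gives, respectively,

$$m(n,k)=(n-k)\,m(n-1,k)+m(n-2,k-1),$$

$$m(n,k)=(n-k)\,m(n-1,k)+m(n-1,k-1)-(n-k-1)\,m(n-2,k-1).$$

These are the coefficients of $t^k$ in the stated recurrences. ∎

### 4.3 The ten elementary cases

These are the patterns of [6, Section 2]. Nr. 5 has only its left column shaded, and occurs $n-\pi_1$ times. Nr. 12 has its left column and bottom row shaded. It occurs $n-1$ times if $\pi_1=1$, and otherwise not at all.

The other eight patterns occur at most once, for the reasons shown below. The last column counts the permutations that contain the pattern.

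| Nr. | Free cells | Only possible occurrence | Series |
|---|---|---|---|
| 10 | 10, 11, 12 | $a$ first, $b$ last | $\sum_{n\ge2}n!\,x^n/2$ |
| 11 | none | $a$ first, $b$ last | $x^2$ |
| 13 | 11 | $a$ first, $b$ last | $x^2F$ |
| 18 | 10, 11, 21 | $a$ first, $b=n$ | $C$ |
| 19 | 00, 10, 21 | $b=n$, $a$ the largest entry before it | $x(F-1)F$ |
| 20 | 10, 22 | $a$ first, $b=a+1$ | $x^2F^2$ |
| 21 | 02, 10, 11, 21 | see below | $FC$ |
| 22 | 02, 10, 21 | see below | $x^2F^3$ |

For Nr. 21 and 22, $b$ is the largest entry right of $a$. As in Step 2, two occurrences would satisfy $a'<b'<a<b$. Then $(a',b')$ lies in cell $10$ of $(a,b)$, which puts $b$ in the shaded cell $22$ of $(a',b')$. So there is at most one occurrence.

The series for Nr. 10 counts the permutations with $\pi_1<\pi_n$. The others are read off as in Step 1. The pair $(a,b)$ contributes $x^2$. A free cell alone in its row and column contributes $F$, two cells in a row contribute $(F-1)/x$, and three cells arranged like $X,Y,Z$ contribute $C/x^2$.

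The statements for Nr. 12 and Nr. 21 correct misprints in the arXiv text of [6]. Theorem 2.4 there has $(n-1)!$ occurrences in place of $n-1$, and the sum in Theorem 2.9 contains factorials of negative integers.
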